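\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

\title[Breeding and holomorphic Lefschetz pencils]{Holomorphic Lefschetz pencils on the complex projective plane by breeding}
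\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq4$, Ju A Lee constructed a symplectic Lefschetz pencil on $\mathbb{C}P^2$ with $d^2$ base points by breeding genus $1$ relations. We prove that it is isomorphic to the holomorphic pencil of curves of degree $d$. This confirms Lee's conjecture that the holomorphic pencil is bred from genus $1$ pencils in every degree. More generally, the pencils obtained by breeding $8$-holed and $9$-holed torus relations along planar surfaces, in any pattern and with any gluing maps, are exactly the generic holomorphic pencils of positive genus in ample linear systems on $\mathbb{C}P^2$, $\mathbb{C}P^1\times\mathbb{C}P^1$ and $\mathbb{C}P^2\#\overline{\mathbb{C}P^2}$.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Donaldson \cite{Don} and Gompf (see \cite{GS}), Lefschetz pencils give a topological description of symplectic $4$-manifolds. A pencil is in turn encoded by a factorization of the boundary multitwist of its fiber into right-handed Dehn twists \cite{Kas,Mat,BH}. Many such factorizations have been found by \emph{breeding}: one places known relations on overlapping subsurfaces of a larger surface and cancels the twists they have in common \cite{KO,Tan,Bay,Ham}. No complex structure appears in this procedure, and knowing the total space of the resulting pencil does not tell us whether the pencil is holomorphic. Indeed, a ruled surface can carry infinitely many pencils with the same genus and number of base points \cite{LS}. In this paper we show that, on the projective plane and on Hirzebruch surfaces, breeding along planar surfaces preserves holomorphicity.

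We write $\PP^n$ for complex projective space and $\FF_n$ for the $n$th Hirzebruch surface, so that $\FF_0=\PP^1\times\PP^1$ and $\FF_1=\PP^2\#\overline{\PP^2}$. Let $h_d:\PP^2\dashrightarrow\PP^1$ be a generic pencil of curves of degree $d$. It has genus $g_d=\frac{(d-1)(d-2)}2$, with $d^2$ base points and $3(d-1)^2$ critical points. A \emph{$k$-holed torus relation} is a factorization of the boundary multitwist of a torus with $k$ holes into twelve right-handed twists about nonseparating curves.

The monodromy of $h_2$ is the lantern relation. Korkmaz and Ozbagci \cite{KO} discovered a $9$-holed torus relation, which Hamada and Hayano \cite{HH} identified with the monodromy of $h_3$. The doubling formula of Auroux and Katzarkov \cite{AK} passes from degree $d$ to degree $2d$. For every $d\geq4$, Lee \cite[Theorem 1.2]{Lee} bred $g_d-1$ copies of $8$-holed torus relations with one $9$-holed torus relation. The outcome is an explicit symplectic pencil $f_d$ which has the numerical invariants of $h_d$ and whose total space is diffeomorphic to $\PP^2$. By computing braid monodromies, Lee also showed that $h_4$ is obtained from three such relations after suitable conjugations \cite[Theorem 1.6]{Lee}. The following questions were left open, with a positive answer to (b) stated as a conjecture \cite[Problem 1.1(b), Remarks 1.3 and 1.5]{Lee}.

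\begin{problem}\label{prob}
\begin{itemize}
\item[(a)] Is $f_d$ holomorphic? Is it isomorphic to $h_d$?
\item[(b)] Can $h_d$ be bred from $8$-holed torus relations and one $9$-holed torus relation when $d\geq5$?
\end{itemize}
\end{problem}

Our first theorem determines all pencils that can be built from these relations. Breeding is defined in Section~\ref{sec:breeding}. In brief, each relation comes with two distinguished families of disjoint vanishing cycles. Two relations are glued along a planar surface cut out by these families, and the unused curves are handed on to the new relation.

\begin{theorem}\label{thm:first}
A Lefschetz pencil can be bred from $8$-holed and $9$-holed torus relations if and only if it is isomorphic to a generic pencil of curves of positive genus in an ample linear system on $\PP^2$, $\FF_0$ or $\FF_1$. The number of relations used equals the genus. At most one of them is $9$-holed, and the surface is $\PP^2$ exactly when one is.
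\end{theorem}

No condition is imposed on the choice of the torus relations, on the pattern in which they are assembled, or on the gluing maps. In particular, both parts of Problem~\ref{prob} have a positive answer.

\begin{corollary}\label{cor}
For every $d\geq4$, the pencil $f_d$ is isomorphic to $h_d$. Thus the word in \cite[Theorem 1.2]{Lee} is a monodromy factorization of the holomorphic pencil of plane curves of degree $d$, and $h_d$ is bred from $g_d$ monodromy relations of genus $1$ holomorphic pencils.
\end{corollary}

The main step is our second theorem. A \emph{marked relation} is a monodromy factorization in which the vanishing cycles of the fibers over $0$ and $\infty$ are singled out. We call it \emph{realizable} if it comes from a holomorphic pencil on $\PP^2$ or on a Hirzebruch surface (Section~\ref{sec:marked}).

\begin{theorem}\label{thm:second}
Every breeding of two realizable marked relations is realizable.
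\end{theorem}

\begin{remark}
The strongest statement in this direction would be that every Lefschetz pencil on $\PP^2$ is isomorphic to some $h_d$. We neither prove nor disprove it. In positive genus, Theorem~\ref{thm:first} makes it equivalent to the assertion that every such pencil can be bred from $8$-holed and $9$-holed torus relations.
\end{remark}

The proof of Theorem~\ref{thm:second} interprets a breeding as the smoothing of two surfaces glued along a rational curve. A connection between breeding and the degenerations of Veronese surfaces due to Moishezon and Teicher \cite{MT} was suggested by Lee at the end of \cite[Section 3]{Lee}. Our argument does not use braid monodromy. In Section~\ref{sec:match} we make the gluing map holomorphic by deforming the pencils, and in Section~\ref{sec:smooth} we smooth the glued surface and read off the vanishing cycles. The genus $1$ building blocks are treated in Section~\ref{sec:torus}.

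\section{Preliminaries}

\subsection{Lefschetz pencils and marked relations}\label{sec:marked}
We use the usual definition of a Lefschetz pencil \cite{GS}, except that a fiber may contain several critical points, described with a common chart on the base. All pencils have positive genus and at least one base point. We write $F^0$ and $F^\infty$ for the closed fibers over $0$ and $\infty$. A rational function on a smooth projective surface, with connected fibers of positive genus, is a Lefschetz pencil when $F^0$ and $F^\infty$ meet transversally in a nonempty set of smooth points and all critical points are nondegenerate. By \cite[Corollary 3.10]{BH}, two pencils with at most one critical point in each fiber are isomorphic if and only if their factorizations are related by Hurwitz moves and an orientation-preserving diffeomorphism of the fiber.

Let $\Sigma$ be a compact connected oriented surface of positive genus with nonempty boundary. A \emph{multicurve} $\alpha$ is a finite, possibly empty, set of disjoint simple closed curves in its interior. Parallel curves are allowed. Let $t_\alpha$ be the product of the right-handed twists about them. The \emph{pieces} of $\alpha$ are the closures of the components of $\Sigma\setminus\alpha$. We call $\alpha$ \emph{admissible} if the two sides of each of its curves lie in different pieces.

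\begin{definition}
A \emph{marked relation} on $\Sigma$ is an identity
\[t_\beta\,W\,t_\alpha=t_{\partial\Sigma}\]
in the mapping class group, where $\alpha$ and $\beta$ are admissible multicurves and $W$ is a word in right-handed twists. Two marked relations are \emph{equivalent} if they are related by orientation-preserving diffeomorphisms and by Hurwitz moves in which $t_\alpha$ and $t_\beta$ count as single letters and return to their places at the end.
\end{definition}

Consider a pencil for which all components of $F^0$ and $F^\infty$ are embedded. A Hurwitz path system whose first path ends at $0$ and whose last path ends at $\infty$ gives a marked relation. Every marked relation arises in this way, and equivalence corresponds to changing the paths and the identification of the reference fiber. A marked relation is \emph{realizable} if it arises from a holomorphic pencil on $\PP^2$ or on some $\FF_n$.

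The pieces of $\beta$ correspond to the components of $F^\infty$, and those of $\alpha$ to the components of $F^0$. The \emph{special points} of such a component $S$ are the nodes of its fiber and the base points that lie on $S$. Parallel transport identifies the interior of the corresponding piece with the complement of the special points in $S$. If $S$ carries $p$ nodes and $q$ base points, we say that it has \emph{type} $(p,q)$. Intersecting $S$ with the fiber class gives
\begin{equation}\label{eq:square}
S^2=q-p.
\end{equation}

We will use two standard observations, as well as their counterparts for $0$ and $\alpha$.
\begin{itemize}
\item[(E1)] We can slide the reference value along the last path until it is close to $\infty$. Hence every equivalence is a composition of a diffeomorphism and Hurwitz moves that do not involve $t_\beta$.
\item[(E2)] Consider a path of pencils along which the numbers of nodes on $F^0$ and $F^\infty$ are constant, and keep the reference value close to $\infty$. The marked relation changes only by Hurwitz moves not involving $t_\beta$. The identification of a piece of $\beta$ with a component $S$ changes by an isotopy that follows the special points of $S$. Collisions among the other critical values are harmless, because twists belonging to the same fiber commute.
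\end{itemize}

\subsection{Curves on Hirzebruch surfaces}\label{sec:hirz}
On $\FF_n$, let $E$ be a section with $E^2=-n$, let $\ell$ be a fiber of the ruling, and put $H=E+n\ell$. We recall some standard facts (see \cite{Ful}).

Every irreducible curve other than a negative section has class $kH+e\ell$ with $k,e\geq0$. The line bundles in these classes are base point free and have $H^1=0$. Restriction of their global sections to $E$, or to any fiber, is surjective. They are ample, and then very ample, exactly when $k,e\geq1$. An irreducible curve $S$ with $S^2\leq0$ is a negative section or a fiber of a ruling. It is therefore a component of a toric boundary divisor $T$, which consists of two disjoint sections and two fibers. On $\PP^2$, a toric boundary divisor is a triangle of lines. In both cases $T\sim-K$ and $\Omega^1(\log T)\cong\OO^{\oplus2}$.

The following is a direct consequence of the parametric transversality theorem, applied to the $1$-forms $d\log f_v$.

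\begin{lemma}\label{lem:sard}
Let $f_v$ be a holomorphic family of rational functions on a surface. Suppose that, for each $v$ and each point $z$ outside the zeros and poles of $f_v$, the differentials at $z$ of the first-order variations of $\log f_v$ span the cotangent space. Then for almost every $v$, all critical points of $f_v$ outside its zeros and poles are nondegenerate.
\end{lemma}

\subsection{Smoothing technique}\label{sec:log}
For $i=1,2$, let $X_i$ be a smooth projective rational surface, $S_i\subset X_i$ a smooth rational curve, and $D_i\subset X_i$ a curve such that $D_i+S_i$ is reduced and nodal. Assume that $S_1^2+S_2^2=0$. Glue the surfaces by an isomorphism $S_1\to S_2$ taking $D_1\cap S_1$ onto $D_2\cap S_2$. We obtain a surface $Y=X_1\cup_SX_2$ with a Cartier divisor $D=D_1\cup D_2$. The sheaf $\Omega$ of logarithmic $1$-forms of $(Y,D)$ and the dualizing sheaf $\omega_Y$ are locally free, and
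\[\Omega|_{X_i}=\Omega^1_{X_i}(\log(D_i+S)),\qquad \omega_Y|_{X_i}=\OO(K_{X_i}+S).\]
The sequence $0\to\OO_Y\to\OO_{X_1}\oplus\OO_{X_2}\to\OO_S\to0$ gives $H^1(\OO_Y)=H^2(\OO_Y)=0$.

\begin{theorem}[\cite{KKato,FKato}, cf.\ \cite{KN}]\label{thm:log}
Suppose that $H^0(Y,\Omega\otimes\omega_Y)=0$. Then there are a smooth threefold $\cX$, a proper holomorphic map $\ep:\cX\to\Delta$ to a disk, with projective fibers and with zero fiber $Y$, and a divisor $\cD\subset\cX$ such that $\cD|_Y=D$ and $Y+\cD$ has normal crossings.
\end{theorem}

We recall how this form of the statement follows from the references. The tensor product of the two normal bundles of $S$ is trivial, so $Y$ has a log structure of semistable type \cite[Section 11]{FKato}. Adding the local equations of the branches of $D$ gives a log smooth structure over the standard log point, with cotangent sheaf $\Omega$. By \cite[Proposition 3.14]{KKato}, the obstructions to lifting it over the rings $\mathbb{C}[\ep]/(\ep^k)$ lie in $H^2(Y,\Omega^\vee)$, which is dual to $H^0(Y,\Omega\otimes\omega_Y)$. Ample bundles on $X_1$ and $X_2$ of the same degree on $S$ glue to an ample bundle on $Y$, and this bundle lifts because $H^2(\OO_Y)=0$. The formal family is therefore algebraizable, and Artin approximation \cite{Art} gives a family over a disk with the same local form.

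\section{Topological construction of Lefschetz pencils by breeding}

\subsection{Breeding along a planar surface}\label{sec:breeding}
The following operation is the general form of the breedings in \cite[Section 3]{Lee}. For $i=1,2$, let $M_i$ be a marked relation $t_{\beta_i}W_it_{\alpha_i}=t_{\partial\Sigma_i}$. Let $P_1$ be a planar piece of $\beta_1$ and $P_2$ a planar piece of $\alpha_2$. Write
\[\beta_1=a\sqcup\beta_1',\qquad \alpha_2=b\sqcup\alpha_2',\]
where $a$ and $b$ consist of the curves lying in $\partial P_1$ and $\partial P_2$, respectively. Suppose that $\varphi:P_1\to P_2$ is an orientation-preserving diffeomorphism that sends $a$ onto $P_2\cap\partial\Sigma_2$ and $P_1\cap\partial\Sigma_1$ onto $b$. Identifying $P_1$ with $P_2$ gives a surface $\Sigma=\Sigma_1\cup_\varphi\Sigma_2$, which we require to have nonempty boundary. On $\Sigma$ we have
\[t_{\beta_2}W_2t_{\alpha_2'}=t_{\partial\Sigma_2}t_b^{-1},\qquad t_{\beta_1'}W_1t_{\alpha_1}=t_a^{-1}t_{\partial\Sigma_1}.\]
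The product of the right-hand sides is $t_{\partial\Sigma}$. Since $\beta_1'$ is disjoint from $\Sigma_2$ and $\alpha_2'$ is disjoint from $\Sigma_1$, we obtain
\begin{equation}\label{eq:breed}
t_{\beta_2\cup\beta_1'}\;W_2W_1\;t_{\alpha_1\cup\alpha_2'}=t_{\partial\Sigma}.
\end{equation}
If a curve of one of the two new multicurves has the same piece on both sides, we move its twist into the middle word. This does not restrict later gluings, since such a curve would keep the same piece on both sides at every later stage. The result is a marked relation $M_1\#_\varphi M_2$, called a \emph{breeding} of $M_1$ and $M_2$.

\begin{definition}\label{def:bred}
A marked relation is \emph{bred from $8$-holed and $9$-holed torus relations} if it is obtained from finitely many such relations, with arbitrary markings, by a sequence of equivalences and breedings. We say the same of the Lefschetz pencil defined by the underlying factorization.
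\end{definition}

Suppose that $P_1$ has $m$ boundary components. Breeding cancels $m$ twists and $m$ boundary components, and $\chi(\Sigma)=\chi(\Sigma_1)+\chi(\Sigma_2)-(2-m)$. Hence the genus $g$ and the Euler characteristic $e$ of the total space satisfy
\begin{equation}\label{eq:invariants}
g=g_1+g_2,\qquad e=e_1+e_2-4.
\end{equation}

\begin{lemma}\label{lem:invariance}
The equivalence class of $M_1\#_\varphi M_2$ is unchanged by Hurwitz moves on $M_1$ not involving $t_{\beta_1}$, by Hurwitz moves on $M_2$ not involving $t_{\alpha_2}$, and by isotopies of $\varphi$, which need not fix the boundary pointwise.
\end{lemma}

\begin{proof}
Since $\alpha_2'$ is disjoint from $\Sigma_1$, every Hurwitz move on $W_1t_{\alpha_1}$ is also a Hurwitz move on $W_1t_{\alpha_1\cup\alpha_2'}$. The same argument applies to $M_2$. A free isotopy differs from an isotopy relative to the boundary by rotations in collars of the components of $\partial P_1$. Each of these components is a boundary component of $\Sigma_1$ or of $\Sigma_2$. The rotation therefore extends to a diffeomorphism of that surface which preserves the isotopy classes of all curves.
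\end{proof}

\subsection{Lee's construction}\label{sec:lee}
We check that $f_d$ satisfies Definition~\ref{def:bred}. In the notation of \cite[Lemma 3.1 and proof of Theorem 1.2]{Lee}, the $8$-holed torus relations used there are
\begin{align*}
&(a_1a_4c_{11})\,\mathbb{A}, &&(c_{12}c_{11})\,\mathbb{B}_1\,(c_3c_1), &&(c_{12}c_{10}c_{11})\,\mathbb{B}_2\,(c_3c_1),\\
&(a_1a_4c_{11})\,\mathbb{A}'\,(c_2c_1), &&(c_{12}c_{11})\,\mathbb{B}_1'\,(c_2c_3c_1), &&(c_{12}a_1c_{11})\,\mathbb{B}_2'\,(c_2c_3c_1).
\end{align*}
The $9$-holed torus relation consists of ten twists followed by $(B_1B_2)$. Each bracket contains two or three disjoint nonseparating curves on a holed torus, and so is an admissible multicurve. We take the left bracket as $\beta$ and the right bracket as $\alpha$, a missing bracket being empty.

The relations in each displayed line are joined in a row along four-holed spheres. Each of these spheres is bounded by two curves of $\beta$ in one relation and by the curves $c_3,c_1$ of $\alpha$ in the next. These are breedings in the above sense. In Steps 2 and 3 of Lee's proof, a row of genus $k-2$ plays the role of $M_1$, and the relation already built for degree $k-1$ plays the role of $M_2$. They are glued along a sphere with $2k-3$ holes, which uses all remaining curves of $\beta_1$ and $\alpha_2$. The word obtained is again \eqref{eq:breed}.

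\subsection{Rows and stacks}\label{sec:rows}
We now describe Lee's pattern in terms of fiber components and extend it to $\FF_0$ and $\FF_1$. This construction does not depend on the curves drawn in \cite{Lee}. Consider three anticanonical pencils with the following fibers.
\[
\begin{array}{c|c|l|l|l}
 &\text{surface}&F^0&F^\infty&\text{classes}\\ \hline
Q&\FF_0&\sL+\sU+\sA&\sR+\sD+\sB&\sL,\sR:(1,0);\ \ \sU,\sD:(0,1);\ \ \sA,\sB:(1,1)\\
N&\FF_1&\sU+\sA&\sR+\sD+\sB&\sR:\ell;\ \ \sU:H;\ \ \sD:E;\ \ \sA,\sB:H+\ell\\
O&\PP^2&\sU+\sA&\text{a cubic}&\sU:\text{line};\ \ \sA:\text{conic}
\end{array}
\]
In each case $\sA$ is very ample, so Bertini's theorem and Lemma~\ref{lem:sard} show that general choices give Lefschetz pencils. Blowing up the base points gives relatively minimal rational elliptic surfaces. Hence $Q$ and $N$ define marked $8$-holed torus relations, and $O$ defines a marked $9$-holed torus relation.

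Each of $\sR$ and $\sL$ has four special points, one on each of $\sU,\sA,\sD,\sB$. Start with $N$ or $Q$, and repeatedly glue $\sR$ to the component $\sL$ of a new copy of $Q$, matching the special points by these names. At each step, the two components with the same name among $\sU,\sA,\sD,\sB$ are joined along one curve. Thus $\sU$ and $\sD$ remain planar, their types increase by $(1,1)$, and they have no common base point. We obtain the following \emph{rows}.
\begin{itemize}
\item For $k\geq3$, the row $N_k$ consists of $N$ and $k-3$ copies of $Q$. It has $4k-4$ base points, $\sD$ has type $(k-1,k-2)$, and $\sU$ has type $(k-1,k)$.
\item For $k\geq2$, the row $Q_k$ consists of $k-1$ copies of $Q$. It has $4k$ base points, and both $\sD$ and $\sU$ have type $(k,k)$.
\end{itemize}

To \emph{stack} a row on a marked relation means to glue the component $\sD$ of the row to the component $\sU$ of the relation. The component $\sU$ of the row is unaffected, so stacking can be repeated. Stacking $N_k$ increases the number of base points by $(4k-4)-(2k-3)=k^2-(k-1)^2$. This gives three families.
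\begin{itemize}
\item[(i)] For $d\geq3$, stack $N_4,\dots,N_d$ on $O$, in which $\sU$ has type $(2,3)$. The result has $d^2$ base points.
\item[(ii)] For $1\leq m\leq d-2$, stack $N_{m+3},\dots,N_d$ on $N_{m+2}$. The result has $d^2-m^2$ base points. The component $\sD$ of the first row, of type $(m+1,m)$, is unaffected.
\item[(iii)] For $k,l\geq2$, stack $l-2$ copies of $Q_k$ on $Q_k$, always matching $\sD\cap\sR$ with $\sU\cap\sR$. The result has $2kl$ base points. The components $\sR$ join to a planar component of type $(l,l)$, which shares exactly one base point with the last component $\sU$, of type $(k,k)$.
\end{itemize}

\section{Equivalence with the holomorphic Lefschetz pencils}

\subsection{The genus $1$ building blocks}\label{sec:torus}
Holomorphic genus $1$ pencils were classified in \cite{HH}. We need a statement that also keeps the two marked fibers intact. Its proof combines Stallings' binding ties \cite{Sta} with the description of elliptic surfaces by plane graphs (cf.\ \cite{BT,Deg}).

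\begin{lemma}\label{lem:torus}
Every marked $8$-holed or $9$-holed torus relation is realizable.
\end{lemma}

\begin{proof}
Blowing up the $k$ base points gives a torus fibration $\pi:Z\to S^2$ with $k$ disjoint sections of square $-1$. Its singular fibers have types $I_{n_i}$, where $\sum n_i=12$.

\textbf{Step 1.} We make $\pi$ holomorphic. Let $J$ denote the modular invariant, normalized so that the orbifold points of orders $3$ and $2$ are $J=0$ and $J=1$. The orbifold fundamental group of the $J$-line is
\[\mathrm{PSL}_2(\ZZ)=\langle x\mid x^3\rangle*\langle y\mid y^2\rangle,\]
where $x$ and $y$ are the clockwise loops about $0$ and $1$ based at $\frac12$. The monodromy of a fiber of type $I_n$ is conjugate to $(xy)^n$.

Let $A$ be the complement in $S^2$ of small open disks about the critical values. Let $K$ be the space obtained by joining a $K(\ZZ/3,1)$ and a $K(\ZZ/2,1)$ by an interval with midpoint $m$. Choose a map $\mu:A\to K$, transverse to $m$, that induces the monodromy modulo $\pm1$ and reads the word $(xy)^{n_i}$ on the $i$th boundary circle. When the disks are shrunk to points, $\mu^{-1}(m)$ becomes a graph $G\subset S^2$ with vertices of valence $2n_i$, possibly together with some circles. Each complementary region is mapped into one half of $K$. Accordingly its corners all read $x$ or all read $y$. The two sides of an edge are of different kinds.

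Suppose that $G$ is disconnected. Then some region is adjacent to two components of $G$, the first of which contains a vertex. Join an edge of the first to the second by an arc $\gamma$ in this region. The loop $\mu(\gamma)$ defines an element of the cyclic group belonging to the region. Sliding the initial point of $\gamma$ past a corner multiplies this element by a generator. We may therefore assume that $\mu(\gamma)$ is null-homotopic in its half of $K$. A homotopy of $\mu$ near $\gamma$ now pushes $\mu(\gamma)$ across $m$, and so changes $G$ by a band surgery along $\gamma$. All valences are even, so no edge disconnects its component. Hence the surgery joins the two components into one. Repeating this, we may assume that $G$ is connected.

Every region is now a disk. If it has $c$ corners, then $x^c=1$ or $y^c=1$, so $c$ is divisible by $3$ or by $2$, respectively. Define an orientation-preserving branched covering $J:S^2\to\PP^1$ as follows. Send the vertices to $\infty$ and each open edge homeomorphically onto the line $\operatorname{Re}J=\frac12$. Send a region with $c$ corners reading $x$ (respectively $y$) onto the half-plane containing $0$ (respectively $1$) by a $c$-fold cyclic covering branched over that point.

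In the induced complex structure, $J$ is a rational function of degree $12$ with poles of orders $n_i$. The zeros of $J$ have orders divisible by $3$, and those of $J-1$ have even orders. Hence $J=g_2^3/(g_2^3-27g_3^2)$ for coprime binary forms $g_2,g_3$ of degrees $4,6$. These forms define a rational elliptic surface with a section, whose singular fibers lie over the vertices and have types $I_{n_i}$. Its monodromy agrees with that of $\pi$ modulo $\pm1$, because both assign the identity to the edges and $x$ or $y$ to the corners. The two monodromies agree in $\mathrm{SL}_2(\ZZ)$ as well, since both have trace $2$ on the meridians. Torus fibrations with a section and with fibers of type $I_n$ are determined by their monodromy, so we may identify $Z$ with this elliptic surface.

\textbf{Step 2.} We make the sections holomorphic. Let $\mathcal{J}_0$ be the complex structure of $Z$. Modify it near the sections, without changing it on the vertical tangent spaces, to an almost complex structure $\mathcal{J}_1$ for which $\pi$ and the sections are pseudoholomorphic. Then
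\[\mathcal{J}_\tau=(1-\tau)\mathcal{J}_0+\tau\mathcal{J}_1,\qquad 0\leq\tau\leq1,\]
is an almost complex structure for which $\pi$ is pseudoholomorphic. All the $\mathcal{J}_\tau$ are tamed by the sum of a K\"ahler form and the pullback of a large area form on the base.

Let $\eta$ be the class of one of the sections. It has nonnegative intersection with every fiber component. A $\mathcal{J}_\tau$-holomorphic section in the class $\eta$ is unique because $\eta^2=-1$. It is regular by automatic transversality \cite{HLS}, so it persists under small changes of $\tau$. By Gromov compactness \cite{Gro}, a limit of such sections consists of a section $\sigma$ and an effective combination $V$ of fiber components. Since $c_1(Z)$ is dual to the fiber, adjunction gives $\sigma^2=-1$. Hence
\[0=\eta^2-\sigma^2=\eta\cdot V+\sigma\cdot V.\]
Both terms on the right are nonnegative, so both vanish, and $V^2=(\eta-\sigma)\cdot V=0$. By Zariski's lemma $V$ is homologous to a multiple of the fiber, and then $\eta\cdot V=0$ gives $V=0$.

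Thus each section extends to a smooth family of $\mathcal{J}_\tau$-holomorphic sections for $0\leq\tau\leq1$. The $k$ sections remain disjoint by positivity of intersections, so the marked relation does not change. Blowing them down at $\tau=0$ gives a holomorphic pencil on a rational surface of Picard number $10-k\leq2$.
\end{proof}

\subsection{Making the gluing map holomorphic}\label{sec:match}
Let $M_1\#_\varphi M_2$ be a breeding. Suppose that $M_i$ is realized by a holomorphic pencil $\phi_i:X_i\dashrightarrow\PP^1$, with fibers $F_i^0$ and $F_i^\infty$. The pieces $P_1$ and $P_2$ correspond to smooth rational curves $S_1\subset F_1^\infty$ and $S_2\subset F_2^0$. The map $\varphi$ induces an isotopy class of diffeomorphisms $S_1\to S_2$, relative to the special points, which exchange nodes and base points. We denote it again by $\varphi$. By Lemma~\ref{lem:invariance} and (E1), the breeding is determined up to equivalence by $\phi_1$, $\phi_2$ and this class. By \eqref{eq:square}, $S_1^2+S_2^2=0$.

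\begin{lemma}\label{lem:match}
The realizations $\phi_1$ and $\phi_2$ can be chosen so that $\varphi$ is represented by a biholomorphic map $S_1\to S_2$.
\end{lemma}

\begin{proof}
The statement is symmetric under exchanging $(X_1,\infty)$ with $(X_2,0)$, so we may assume that $S_1^2=-n\leq0$. Put $S=S_1$. Then $X_1$ is a Hirzebruch surface, and $S$ is its negative section if $n>0$ and a fiber of a ruling if $n=0$.

\textbf{Step 1.} We set up the parameter spaces. Let $\sigma$ be an equation of $S$, and let $C_1,\dots,C_r$ be the other components of $F_1^0+F_1^\infty$. Put $V=\bigoplus_jH^0(X_1,\OO(C_j))$. A vector $v=(s_j)$ with nonzero entries defines a rational function
\[\phi_v=\sigma^{-1}\prod_js_j^{\pm1},\]
where the sign is $+$ for the components of $F_1^0$ and $-$ for the others. Let $U\subset V$ be the set of $v$ such that the curves $\{s_j=0\}$ are smooth, their sum with $S$ is reduced and nodal, and all critical points of $\phi_v$ are nondegenerate. This is a Zariski open set, and it contains a point $v_0$ that defines $\phi_1$.

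Let $\rho:V\to V'$ be restriction to $S$, where $V'$ denotes the image. Let $U'\subset V'$ be the set of tuples of nonzero sections whose zeros are simple and pairwise distinct. Then $\rho(U)$ is open and dense in $U'$. By Section~\ref{sec:hirz}, the zeros of a point of $U'$ can be prescribed arbitrarily, with one possible exception. If $S$ is a fiber and some $C_j$ is a negative section, then the point $z_0=C_j\cap S$ cannot move.

\textbf{Step 2.} We show that $\rho(U)=U'$ when $n>0$. Fix a point of $U'$. It determines those $C_j$ that are fibers of the ruling, and these are disjoint. Each of the others has class $kH+e\ell$ with $k\geq1$, and its equation may be changed by any element of $\sigma H^0(\OO(C_j-S))$. The class
\[C_j-S=(k-1)H+(e+n)\ell\]
is base point free. By Bertini's theorem, general choices give smooth curves with nodal sum away from $S$. Along $S$ the required conditions follow from the definition of $U'$.

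It remains to check the hypothesis of Lemma~\ref{lem:sard} for these choices. Since the genus is positive, $F_1^0\cdot\ell=F_1^\infty\cdot\ell\geq2$. Hence $F_1^0$ and $F_1^\infty-S$ each contain a component that is not a fiber of the ruling. Let $z$ be a point outside the zeros and poles, and let $\ell_z$ be the fiber of the ruling through $z$. At least one of the two components misses the point $\ell_z\cap S$. Call it $C=\{s=0\}$, and put $k=C\cdot\ell$. The variations of $\log\phi_v$ include the functions
\[\sigma w/s,\qquad w\in H^0(\OO(C-S)).\]
On $\ell_z$, the sections $\sigma w$ and $s$ together span $H^0(\ell_z,\OO(k))$. Therefore one of these functions has nonzero derivative along $\ell_z$ at $z$. Moreover $C-S-\ell$ is base point free, because $n\geq1$. So we can choose $w$ to vanish on $\ell_z$, and only to first order at $z$. The corresponding differential is a nonzero covector annihilating the tangent line of $\ell_z$. These two differentials span the cotangent space.

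\textbf{Step 3.} We move the special points. Choose a biholomorphic map $\psi:S\to S_2$, with $\psi(z_0)=\varphi(z_0)$ in the exceptional case. The group of orientation-preserving diffeomorphisms of the sphere is connected, and so is the stabilizer of a point. Hence there is an isotopy $\theta_\tau$ of $S$ from the identity to $\psi^{-1}\varphi$, which fixes $z_0$ in the exceptional case. Moving the special points by $\theta_\tau$ gives a path in $U'$ from $\rho(v_0)$ to a point $v_1'$.

We may assume that $v_1'\in\rho(U)$. For $n>0$ this follows from Step 2. For $n=0$, Step 1 applies to $X_2$ as well. It shows that every small displacement of the special points of $S_2$ is realized, up to an automorphism of $S_2$ close to the identity, by a small deformation of $\phi_2$. We can therefore move $v_1'$ slightly into the dense set $\rho(U)$, and adjust $\phi_2$ and $\psi$ accordingly.

Since $\rho$ is linear and surjective, the path lifts to a path in $\rho^{-1}(U')$ from $v_0$ to a point $v_1\in U$. The complement of $U$ has real codimension at least two, so we can perturb the lifted path into $U$, keeping its endpoints fixed. By (E2), $\phi_{v_1}$ realizes $M_1$, and for this realization the gluing class is that of $\varphi\theta_1^{-1}=\psi$.
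\end{proof}

\subsection{Smoothing the union of two pencils}\label{sec:smooth}

\begin{lemma}\label{lem:vanish}
Let $X$ be $\PP^2$ or a Hirzebruch surface, $T$ a toric boundary divisor, and $D\subset X$ a reduced nodal curve. Let $T'\leq T$ be the sum of an effective ample divisor and an effective divisor. Then $H^0(X,\Omega_X^1(\log D)\otimes\OO(-T'))=0$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $D$ not contained in $T$. Then $T'\cdot C>0$. The residue of a section along $C$ is a section of $\OO(-T')$ on the normalization of $C$, so it vanishes. Hence every section lies in $H^0(\Omega^1_X(\log T)\otimes\OO(-T'))=H^0(\OO(-T'))^{\oplus2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Choose $\phi_1$ and $\phi_2$ as in Lemma~\ref{lem:match}, and use the biholomorphic map to form $Y=X_1\cup_SX_2$. Write
\[F_1^\infty=S+R_1,\qquad F_2^0=S+R_2.\]
Because the gluing exchanges nodes and base points, the curves
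\[D^0=F_1^0\cup R_2,\qquad D^\infty=R_1\cup F_2^\infty\]
are Cartier divisors on $Y$. With $D=D^0+D^\infty$ we are in the situation of Section~\ref{sec:log}.

\textbf{Step 1.} We smooth $(Y,D)$. In this step we assume that $S_1^2\leq0$, the other case being symmetric. Choose a toric boundary divisor $T$ of $X_1$ containing $S$. Then $K_{X_1}+S\sim-(T-S)$, and $T-S$ contains an effective divisor in the ample class $H+\ell$. By Lemma~\ref{lem:vanish}, every section of $\Omega\otimes\omega_Y$ vanishes on $X_1$, and hence along $S$. Its restriction to $X_2$ is thus a section of $\Omega^1_{X_2}(\log(F_2^0+F_2^\infty))\otimes\OO(K_{X_2})$. This vanishes by Lemma~\ref{lem:vanish}, applied with $T'$ the whole toric boundary of $X_2$. Theorem~\ref{thm:log} now gives $\ep:\cX\to\Delta$ and $\cD$. We shrink $\Delta$ whenever necessary.

Let $X_\ep$ be a smooth fiber. We have $H^0(\omega_Y^{\otimes2})=0$. Indeed, $-(K_{X_1}+S)$ is effective and nonzero, while on $X_2$ the curve $S$ is nef and $(K_{X_2}+S)\cdot S=-2$. Also $H^1(\OO_Y)=0$. By semicontinuity and Castelnuovo's criterion, $X_\ep$ is rational. Its Euler characteristic is $e(X_1)+e(X_2)-4\leq4$, so it is $\PP^2$ or a Hirzebruch surface.

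\textbf{Step 2.} We construct the pencil. Since $Y+\cD$ has normal crossings, the local branches of $\cD$ correspond to those of $D$. Hence $\cD=\cD^0+\cD^\infty$, where the two summands restrict to $D^0$ and $D^\infty$. The divisor $\cD^0-\cD^\infty-X_2$ restricts to the classes
\[F_1^0-R_1-S\sim0\ \text{ on }X_1,\qquad R_2-F_2^\infty+S\sim0\ \text{ on }X_2.\]
Its line bundle is therefore trivial on $Y$. It is then trivial on $\cX$, because $H^1(\OO_Y)=0$. Let $\Phi$ be a meromorphic function on $\cX$ with this divisor. The divisor of $\ep\Phi$ is $\cD^0-\cD^\infty+X_1$. After multiplying $\phi_1$ and $\phi_2$ by constants, we have
\[\Phi|_{X_1}=\phi_1,\qquad(\ep\Phi)|_{X_2}=\phi_2.\]

Near each point of $S$ there are coordinates $(u,v,z)$ with $\ep=uv$, $X_1=\{v=0\}$, $X_2=\{u=0\}$, and
\begin{equation}\label{eq:local}
\Phi=\frac1{zu}\ \text{ at }R_1\cap S,\qquad \Phi=\frac zu\ \text{ at }R_2\cap S,\qquad \Phi=\frac1u\ \text{ elsewhere}.
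\end{equation}
To obtain these forms, absorb a unit into $u$ and its inverse into $v$. For $\ep\neq0$, the functions $u,z$ are coordinates on $X_\ep$. So $\phi_\ep=\Phi|_{X_\ep}$ has neither base points nor critical points near $S$. Away from $S$, either $\phi_\ep$ is a small deformation of $\phi_1$, or $\ep\phi_\ep$ is a small deformation of $\phi_2$. Thus $\phi_\ep$ has transverse base points and nondegenerate critical points, which correspond to those of $\phi_1$ and $\phi_2$ outside $S$. The critical points coming from $F_1^0$ and $R_2$ lie on $\cD^0$, so they have value $0$. Those coming from $R_1$ and $F_2^\infty$ have value $\infty$.

\textbf{Step 3.} We put all the fibers into one family of nodal curves. Let $\cB$ be the blow-up of $\PP^1\times\Delta$ at $(s,\ep)=(\infty,0)$, and put
\[r=1/s,\qquad t=\ep s,\qquad\text{so that } rt=\ep.\]
The fiber of $\cB$ over $\ep=0$ is the union of the line $\{t=0\}$, with coordinate $s$, and the line $\{r=0\}$, with coordinate $t$. Let $\cC\to\cB$ be the closure of the graph of $(\Phi,\ep):\cX\dashrightarrow\cB$. We describe it locally.

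Blow up the base locus $\cD^0\cap\cD^\infty$, which is disjoint from $S$. Outside $X_2$, the map $(\Phi,\ep)$ then becomes a family of nodal curves over $\PP^1\times\Delta$, and $\cC$ is its pullback by $(s,\ep)$. Outside $X_1$ the same holds for $(\ep\Phi,\ep)$ and $(t,\ep)$. Near $S$ we use \eqref{eq:local}.
\begin{itemize}
\item At a point of $R_1\cap S$, the family is $zu=r$ where $t\neq\infty$, and $uv=\ep$ where $t\neq0$.
\item At a point of $R_2\cap S$, the family is $zv=t$ where $r\neq\infty$, and $uv=\ep$ where $r\neq0$.
\item At the other points of $S$, it is the submersion $(r,t)=(u,v)$.
\end{itemize}
Thus $\cC\to\cB$ is a proper family of nodal curves, and the base locus gives disjoint sections through smooth points. Its fibers over $\ep=0$ are
\[
\begin{array}{ll}
\overline{\phi_1^{-1}(s)}\cup R_2&\text{if }t=0,\ r\neq0,\\[2pt]
R_1\cup S\cup R_2&\text{if }r=t=0,\\[2pt]
R_1\cup\overline{\phi_2^{-1}(t)}&\text{if }r=0,\ t\neq0.
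\end{array}
\]
Near $r=t=0$, the family has the form $xy=r$ at each node of $R_1\cup S$, and the form $xy=t$ at each node of $S\cup R_2$. Fix a small $\delta>0$ such that, outside neighborhoods of these nodes, the family is a trivial bundle over $|r|,|t|\leq\delta$.

\textbf{Step 4.} We read off the vanishing cycles. Trivialize the family over the real square $0<r,t\leq\delta$, and let $\Sigma$ be its fiber with small disks about the sections removed. The nodes of the two forms above give disjoint multicurves $\beta_1$ and $\alpha_2$ on $\Sigma$.

Letting $t\to0$ with $r=\delta$ collapses exactly $\alpha_2$. This identifies the part of $\Sigma$ lying over $R_1\cup S$ with the reference fiber $\Sigma_1$ of $\phi_1$ at $r=\delta$. It also identifies $\beta_1$ with the vanishing cycles of $F_1^\infty$ along the real segment. In the same way, letting $r\to0$ with $t=\delta$ identifies the part lying over $S\cup R_2$ with the reference fiber $\Sigma_2$ of $\phi_2$. The two parts overlap in the piece lying over $S$. Both identifications of this piece with $S$ come from the trivial bundle of Step 3, so they agree. Hence $\Sigma=\Sigma_1\cup_\varphi\Sigma_2$, up to an isotopy of $\varphi$.

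Now take $\ep>0$ real and very small. The line $\{rt=\ep\}\subset\cB$, which is the base of $\phi_\ep$, consists of the disks $|r|\geq\delta$ and $|t|\geq\delta$ and an annulus without critical values. The real segment from $r=\delta$ to $t=\delta$ crosses this annulus inside the real square. In the first disk choose paths from $r=\delta$ that give the word $W_1t_{\alpha_1}$ for $\phi_1$. In the second choose paths from $t=\delta$ that give the word $t_{\beta_2}W_2$ for $\phi_2$. Joined by the segment and adjusted slightly near their endpoints, these form a Hurwitz path system for $\phi_\ep$. If a critical value splits, we replace its path by parallel copies.

As $\ep\to0$, the family over the first disk converges to $\overline{\phi_1^{-1}(s)}\cup R_2$, in which $R_2$ is constant. The critical points coming from $\phi_1$ therefore have the same vanishing cycles as before, now viewed in $\Sigma_1\subset\Sigma$. The only other critical points over this disk come from the nodes of $R_2$. They lie over $s=0$ by Step 2, and their vanishing cycles form $\alpha_2'$. So the first disk contributes $W_1t_{\alpha_1\cup\alpha_2'}$. Likewise the second disk contributes $t_{\beta_2\cup\beta_1'}W_2$. The monodromy factorization of $\phi_\ep$ is thus \eqref{eq:breed}.

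\textbf{Step 5.} The curves of the two multicurves in \eqref{eq:breed} that have the same piece on both sides correspond to singular points of irreducible components of the two marked fibers. A singular irreducible curve on $X_\ep$ moves in a base point free linear system. Replace each such component by a nearby smooth member of its system. The new pencil is a small deformation of $\phi_\ep$, in which exactly these critical points have left the marked fibers. It realizes $M_1\#_\varphi M_2$.
\end{proof}

\subsection{Classification of the bred pencils}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Let $M$ be bred from $8$-holed and $9$-holed torus relations. By Lemma~\ref{lem:torus} and Theorem~\ref{thm:second}, it is realized by a holomorphic pencil in a linear system $|L|$ on a surface $X$, which is $\PP^2$ or some $\FF_n$. The total space of a $k$-holed torus relation has Euler characteristic $12-k$. By \eqref{eq:invariants}, the genus of $M$ is the number of relations used, and $4-e(X)$ is the number of $9$-holed relations. This proves the last two assertions.

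We now forget the marking. The Hurwitz class of the factorization is unchanged by small deformations of the surface and the pencil. The class $L$ is nef and $L^2>0$. If $X=\FF_n$ with $n\geq2$, deform $X$ to $\FF_0$ or $\FF_1$. The bundle $L$ extends, and so does the pencil, since $H^1(X,L)=0$. We may thus assume that $X$ is $\PP^2$, $\FF_0$ or $\FF_1$.

Then $L$ is ample unless $X=\FF_1$ and $L\cdot E=0$. In that case $E$ would be a fiber component with no base point and, by \eqref{eq:square}, a single node. The vanishing cycle of this node would be separating. But every vanishing cycle of $M$ is nonseparating, since this property is preserved by Hurwitz moves and by inclusions of subsurfaces. So $L$ is ample, and a small perturbation makes the pencil generic in $|L|$. By \cite{BH}, this generic pencil is isomorphic to the pencil defined by $M$.

For the converse, note that the generic pencils in a given very ample linear system form a connected family, so they are all isomorphic. It is therefore enough to identify $(X,L)$ for holomorphic realizations of the stacks in Section~\ref{sec:rows}.

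In case (i), $X=\PP^2$ and $L^2=d^2$, so $L$ has degree $d$. In case (ii), $X$ is a Hirzebruch surface containing a curve $\sD$ with $\sD^2=-1$ and $L\cdot\sD=m$. Since $L^2=d^2-m^2$, we get $X=\FF_1$ and $L=dH-mE$. In case (iii), $X$ is a Hirzebruch surface containing smooth rational curves $\sU$ and $\sR$ of square zero that meet once. Hence $X=\FF_0$. Since $L\cdot\sU=k$ and $L\cdot\sR=l$, the class $L$ has bidegree $(k,l)$ up to order. The ranges $d\geq3$, $1\leq m\leq d-2$ and $k,l\geq2$ give all ample classes of positive genus on the three surfaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Section~\ref{sec:lee}, $f_d$ is bred from $8$-holed torus relations and one $9$-holed torus relation. By Theorem~\ref{thm:first}, it is isomorphic to a generic pencil of plane curves. The degree of these curves is $d$, since there are $d^2$ base points. The $g_d$ building blocks are holomorphic by Lemma~\ref{lem:torus}.
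\end{proof}

\begin{remark}
Step 1 of the proof of \cite[Theorem 1.2]{Lee} also produces a genus $d-2$ pencil with $4d-4$ base points on $\PP^2\#\overline{\PP^2}$. Its marked relation has a planar piece of type $(d-1,d-2)$. The argument for case (ii) shows that this pencil is isomorphic to a generic holomorphic pencil in $|dH-(d-2)E|$ on $\FF_1$.
\end{remark}

\end{document}
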